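\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Short Proof of the Algebraic Rates of Convergence\\
to Barenblatt Profiles in Critical Fast Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the fast diffusion equation with exponent $m=(n-4)/(n-2)$, Fila, King and Winkler showed that a
logarithmic tail in the initial perturbation of a Barenblatt profile produces an algebraic rate of
convergence, and they determined this rate. We give a short proof of their results. The solution is
inserted into the coefficients of the equation, and the resulting linear operator admits explicit
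comparison functions on the whole space. No special functions and no matching of inner and outer
regions are needed.
\end{abstract}

\section{Introduction}

Let $n\ge3$ and $m=m_*:=\frac{n-4}{n-2}$. This paper concerns positive solutions of
\begin{equation}\label{fde}
 u_\tau=\nabla\cdot(u^{m-1}\nabla u),\qquad y\in\R^n,\ \tau\in(0,T),
\end{equation}
that vanish at time $T$. The model examples are the Barenblatt solutions
\[
 U_{D,T}(y,\tau):=R(\tau)^{-n}\Big(D+\frac{|y|^2}{4R(\tau)^2}\Big)^{-\frac{n-2}{2}},
 \qquad R(\tau):=(T-\tau)^{-\frac{n-2}{4}},\quad D>0.
\]
In the variables $x:=y/(2R(\tau))$, $t:=\frac14\ln\frac{T}{T-\tau}$ and $v:=R(\tau)^nu$,
equation (\ref{fde}) reads
\begin{equation}\label{fp}
 v_t=\nabla\cdot(v^{m-1}\nabla v)+(n-2)\nabla\cdot(xv),\qquad x\in\R^n,\ t>0,
\end{equation}
and $U_{D,T}$ becomes the steady state
\[
 V_D(x):=(|x|^2+D)^{-\frac{n-2}{2}}.
\]

For exponents other than $m_*$, the corresponding steady states attract suitable solutions
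exponentially fast \cite{BBDGV,BDGV,FVWY}. At $m=m_*$ the linearized operator has no spectral gap.
Bonforte, Grillo and V\'azquez \cite{BGV} obtained the bound
$\|v(\cdot,t)-V_D\|_\infty=O(t^{-1/4})$ for data which lie between two profiles and differ from $V_D$
by at most a radial integrable function. A later improvement is due to Fila and Winkler \cite{FW}.
For a class of non-integrable perturbations, the exact rates were found by Fila, King and Winkler
\cite{FKW}. Their main theorem, which we reprove here, deals with the data
\begin{equation}\label{data}
 v(x,0)=\big(|x|^2+D+\psi_0(x)\big)^{-\frac{n-2}{2}},\qquad
 \psi_0\in C^0(\R^n),\quad \psi_0\ge0,\quad\psi_0\not\equiv0.
\end{equation}

\begin{theo}\label{thm1}
Let $D>0$ and $\gamma\in(0,1)$, and let $v$ solve {\rm(\ref{fp}), (\ref{data})}.

{\rm(i)} Suppose that $\psi_0(x)\le B\ln^{-\gamma}|x|$ for $|x|>2$, with some $B>0$. Then, for some $C>0$,
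\[
 V_D(x)\Big(1-CV_D^{\frac{2}{n-2}}(x)(t+1)^{-\frac\gamma2}\Big)\le v(x,t)\le V_D(x),
 \qquad x\in\R^n,\ t\ge0.
\]

{\rm(ii)} Suppose that $\psi_0(x)\ge b\ln^{-\gamma}|x|$ for $|x|>2$, with some $b>0$. Then for each
$t_1>0$ there is $c>0$ such that
\[
 v(0,t)\le V_D(0)-c(t+1)^{-\frac\gamma2},\qquad t\ge t_1.
\]
If $\psi_0(0)>0$, this also holds with $t_1=0$.
\end{theo}

The same method gives the second theorem of \cite{FKW}, which needs no hypothesis on the tail.

\begin{theo}\label{thm2}
Let $D>0$ and let $v$ solve {\rm(\ref{fp}), (\ref{data})}. Then for each $t_1>0$ there is $c>0$ such that
\[
 v(0,t)\le V_D(0)-c(t+1)^{-\frac12},\qquad t\ge t_1.
\]
If $\psi_0(0)>0$, this also holds with $t_1=0$.
\end{theo}

In \cite{FKW} the two bounds on $v(0,t)$ are stated for all $t>0$, without the condition
$\psi_0(0)>0$. That wording needs the small correction made above. If $\psi_0(0)=0$, then
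$v(0,t)\to V_D(0)$ as $t\to0$, so no single $c>0$ works on all of $(0,\infty)$.

The proof in \cite{FKW} constructs radial comparison functions for the nonlinear equation. The
supersolution consists of a Kummer function in an outer region and a Bessel function in an inner
one, joined by means of a time-dependent factor. The subsolution also has two pieces. We instead treat
the unknown in the diffusion coefficient as a given bounded function, so that comparison functions can
be added and integrated. Theorem~\ref{thm1} then rests on one function
$h(x)\sim\ln^2|x|$ and the three inequalities (\ref{h}). They make the one-dimensional Gaussians
$(t+\lambda)^{-1/2}e^{-h/(4(t+\lambda))}$ supersolutions, and $(h+Kt)^{-\gamma/2}$ a subsolution,
on all of $\R^n$.

Several ingredients are borrowed. The substitution (\ref{sub}) and the role of the heat equation in
the variable $\ln|x|$ come from \cite{FKW}, and our algebraic subsolution is a smooth variant of theirs.
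Their Kummer profile is, up to a constant, the integral (\ref{super}) taken over $(0,\infty)$, with $h$
replaced by the square of the one-dimensional variable. The function $\sqrt h$ stands in for the
distance on the manifold with a cylindrical end introduced in \cite{BGV}. Inserting a distance function
into a model heat kernel is a classical device \cite{CY}, as is the Hopf--Cole type substitution in
Lemma~\ref{lemW}.

Besides the strong maximum principle \cite{N}, we use only the following basic facts about (\ref{fp})
(see \cite[Section~2 and Appendix~B]{BBDGV}), on which \cite{FKW} relies as well. Ordered data give
ordered solutions. If $v(\cdot,0)$ is continuous and $V_E\le v(\cdot,0)\le V_D$ for some $E>D$, then $v$
is continuous for $t\ge0$, smooth for $t>0$, and satisfies $V_E\le v\le V_D$.

Section~\ref{S2} introduces the linear operator and proves Theorem~\ref{thm1}~(i). Part (ii) follows
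in Section~\ref{S3}, and Theorem~\ref{thm2} in Section~\ref{S4}.

\section{Estimate from below. Proof of Theorem \ref{thm1} (i)}\label{S2}

Throughout the paper we may assume that $\psi_0$ is bounded. In Theorem~\ref{thm1}~(i) this follows
from the hypothesis. In the other two statements we replace $\psi_0$ by $\min\{\psi_0,1\}$, which can
only increase $v$ and preserves the hypotheses, possibly with a smaller $b$.

Put $k:=\frac{n-2}{2}$ and $E:=D+\sup\psi_0$, and define $\psi$ and $a$ by
\begin{equation}\label{sub}
 v=(|x|^2+D+\psi)^{-k},\qquad a:=D+\psi.
\end{equation}
Then $\psi(\cdot,0)=\psi_0$, and $D\le a\le E$ because $V_E\le v\le V_D$. Regarding $a=a(x,t)$ as
given, we set
\[
 \cL z:=(|x|^2+a)\Delta z-(n-2)\,x\cdot\nabla z,\qquad
 \cP z:=z_t-\cL z,\qquad \Gamma(z):=(|x|^2+a)|\nabla z|^2.
\]
The operators $\cL$ and $\cP$ are linear, and
\begin{equation}\label{chain}
 \cL F(z)=F'(z)\cL z+F''(z)\Gamma(z),\qquad \cP F(z)=F'(z)\cP z-F''(z)\Gamma(z)
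\end{equation}
for smooth $F$. Since $v^{m-1}=|x|^2+a$, equation (\ref{fp}) says that
$v_t=-k\nabla\cdot(v\nabla\psi)$. Division by $-kv/(|x|^2+a)$ gives
$\psi_t=(|x|^2+a)\Delta\psi-k(2x+\nabla\psi)\cdot\nabla\psi$, that is,
\begin{equation}\label{psi}
 \cP\psi=-k|\nabla\psi|^2\le0.
\end{equation}

All our comparison functions depend on $x$ through
\[
 s(x):=\frac ED+\frac12\ln\Big(1+\frac{|x|^2}{E}\Big),\qquad h(x):=s(x)^2.
\]
Note that $s\ge1$, and that $s/\ln|x|$ lies between two positive constants for $|x|\ge2$.

\begin{lem}\label{lemh}
With $q:=|x|^2+E$ we have
\begin{equation}\label{s}
 \frac{2D}{q}\le\cL s\le\frac{nE}{q},\qquad 1-\frac{2E}{q}\le\Gamma(s)\le1,
\end{equation}
and there is a constant $K$ such that
\begin{equation}\label{h}
 2\le\cL h\le K,\qquad \Gamma(h)\le4h.
\end{equation}
\end{lem}

\begin{proof}
From $\nabla s=x/q$ and $\Delta s=((n-2)|x|^2+nE)/q^2$ we get
\[
 \cL s=\frac{(2E+(n-2)a)|x|^2+nEa}{q^2},\qquad
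 1-\Gamma(s)=\frac{(2E-a)|x|^2+E^2}{q^2}.
\]
Since $D\le a\le E$, this proves (\ref{s}). Hence $\Gamma(h)=4h\Gamma(s)\le4h$. Also,
$\cL h=2s\cL s+2\Gamma(s)$ is bounded above because $s/q$ is bounded. Finally, $s\ge E/D$ gives
$\cL h\ge\frac{4E}{q}+2-\frac{4E}{q}=2$.
\end{proof}

The upper bound for $\cL h$ yields the maximum principle on unbounded sets in the usual way.

\begin{lem}\label{lemmp}
Let $\Omega\subset\R^n$ be open and $0\le t'<t''$. Let $z$ be bounded and continuous on
$\overline\Omega\times[t',t'']$, and of class $C^{2,1}$ with $\cP z\ge0$ in $\Omega\times(t',t'']$.
If $z\ge0$ on $\overline\Omega\times\{t'\}$ and on $\partial\Omega\times[t',t'']$, then $z\ge0$ in
$\Omega\times[t',t'']$.
\end{lem}

\begin{proof}
For $\varepsilon>0$, the function $Z:=z+\varepsilon(h+(K+1)t)$ satisfies $\cP Z\ge\varepsilon$ and tends
to $+\infty$ as $|x|\to\infty$. If it took a negative value, it would attain its minimum in
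$\Omega\times(t',t'']$. At that point $Z_t\le0$, $\nabla Z=0$ and $\Delta Z\ge0$, so $\cP Z\le0$, a
contradiction. Now let $\varepsilon\to0$.
\end{proof}

For any smooth $f=f(x)$ and any $\lambda\in\R$, writing $\theta:=t+\lambda$, we find from
(\ref{chain}) that
\begin{equation}\label{gauss}
 \cP\Big(\theta^{-\frac12}e^{-\frac{f}{4\theta}}\Big)
 =\theta^{-\frac12}e^{-\frac{f}{4\theta}}
 \bigg\{\frac{\cL f-2}{4\theta}+\frac{4f-\Gamma(f)}{16\theta^2}\bigg\}
 \qquad\mbox{when }\theta>0.
\end{equation}
By (\ref{h}), therefore,
\begin{equation}\label{G}
 G_\lambda(x,t):=(t+\lambda)^{-\frac12}e^{-\frac{h(x)}{4(t+\lambda)}}
 \quad\mbox{satisfies}\quad \cP G_\lambda\ge0\qquad\mbox{for all }\lambda\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1} {\rm(i)}]
Let
\begin{equation}\label{super}
 H(x,t):=\int_1^\infty\lambda^{-\frac{1+\gamma}{2}}G_\lambda(x,t)\,d\lambda.
\end{equation}
On bounded sets of $(x,t)$, the function $G_\lambda$ and its derivatives of order at most two are
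$O(\lambda^{-1/2})$. We may thus differentiate under the integral, and $\cP H\ge0$. Keeping only the
range $\lambda\ge h(x)$, we obtain
\[
 H(x,0)\ge e^{-\frac14}\int_{h(x)}^\infty\lambda^{-1-\frac\gamma2}\,d\lambda
 =\frac2\gamma e^{-\frac14}s(x)^{-\gamma}.
\]
Hence $\psi_0\le AH(\cdot,0)$ in $\R^n$ for some $A>0$. On the other hand,
$G_\lambda\le\min\{(t+1)^{-1/2},\lambda^{-1/2}\}$, so that
\begin{equation}\label{Hup}
 H\le(t+1)^{-\frac12}\int_1^{t+1}\lambda^{-\frac{1+\gamma}{2}}\,d\lambda
 +\int_{t+1}^\infty\lambda^{-1-\frac\gamma2}\,d\lambda
 \le\Big(\frac{2}{1-\gamma}+\frac2\gamma\Big)(t+1)^{-\frac\gamma2}.
\end{equation}
By (\ref{psi}), Lemma~\ref{lemmp} applies to $AH-\psi$ in $\R^n$ and gives
$0\le\psi\le AH\le C(t+1)^{-\gamma/2}$. The assertion follows because, by convexity,
\[
 1\ge\frac{v}{V_D}=\Big(1+\frac{\psi}{|x|^2+D}\Big)^{-k}\ge1-kV_D^{\frac{2}{n-2}}\psi. \qedhere
\]
\end{proof}

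\begin{rem}
The condition $\gamma<1$ was used only in the last inequality of (\ref{Hup}). The same proof gives
part (i) with the rate $(t+1)^{-1/2}\ln(t+2)$ if $\gamma=1$, and with the rate $(t+1)^{-1/2}$ if
$\gamma>1$. We claim no novelty for these rates; compare \cite{FW}.
\end{rem}

\section{Estimate from above. Proof of Theorem \ref{thm1} (ii)}\label{S3}

A change of the unknown reverses the sign in (\ref{psi}).

\begin{lem}\label{lemW}
The function $W:=1-e^{-k\psi/D}$ satisfies $\cP W\ge0$ and $W>0$ in $\R^n\times(0,\infty)$.
Moreover, suppose that
\begin{equation}\label{liminf}
 \liminf_{t\to\infty}t^\alpha W(0,t)>0\qquad\mbox{for some }\alpha>0.
\end{equation}
Then for each $t_1>0$, and for $t_1=0$ if $\psi_0(0)>0$, there is $c>0$ such that
$v(0,t)\le V_D(0)-c(t+1)^{-\alpha}$ for all $t\ge t_1$.
\end{lem}

\begin{proof}
By (\ref{chain}), (\ref{psi}) and $a\ge D$,
\[
 \cP W=\frac{k^2}{D}e^{-k\psi/D}\Big(\frac{|x|^2+a}{D}-1\Big)|\nabla\psi|^2\ge0.
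\]
The operator $\cP$ is uniformly parabolic with bounded coefficients on bounded sets. If the nonnegative
supersolution $W$ vanished at some point with $t>0$, then by the strong maximum principle \cite{N} it
would vanish identically at all earlier times. This is excluded by $\psi_0\not\equiv0$.

Consequently $(t+1)^\alpha W(0,t)$ is continuous and positive on $[t_1,\infty)$, and by (\ref{liminf})
its infimum there is positive. It remains to note that
\[
 V_D(0)-v(0,t)=D^{-k}-(D+\psi(0,t))^{-k}\ge kE^{-k-1}\psi(0,t)\ge DE^{-k-1}W(0,t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} {\rm(ii)}]
We have $\cP(h+Kt)\ge0$ by (\ref{h}). As $r\mapsto r^{-\gamma/2}$ is decreasing and convex,
(\ref{chain}) shows that $\cP\big((h+Kt)^{-\gamma/2}\big)\le0$. In view of (\ref{G}) and
Lemma~\ref{lemW}, the bounded function
\[
 z:=W+c_2G_1-c_1(h+Kt)^{-\frac\gamma2}
\]
satisfies $\cP z\ge0$ for any $c_1,c_2>0$. Since $\psi_0$ is bounded, $W(\cdot,0)$ is at least a
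positive multiple of $\psi_0$. We can thus choose $c_1$ so small that $W(\cdot,0)\ge c_1s^{-\gamma}$
for $|x|>2$, and then $c_2$ so large that $c_2G_1(\cdot,0)\ge c_1s^{-\gamma}$ for $|x|\le2$.
Then $z(\cdot,0)\ge0$, and Lemma~\ref{lemmp} gives $z\ge0$. In particular,
\[
 W(0,t)\ge c_1(h(0)+Kt)^{-\frac\gamma2}-c_2(t+1)^{-\frac12},\qquad t\ge0.
\]
Because $\gamma<1$, this implies (\ref{liminf}) with $\alpha=\gamma/2$, and Lemma~\ref{lemW} completes
the proof.
\end{proof}

\section{Estimate from above for all data. Proof of Theorem \ref{thm2}}\label{S4}

Here we need a Gaussian subsolution, so we modify $h$ to reverse both signs in (\ref{gauss}).

\begin{lem}\label{lemg}
There are constants $N$ and $M$ such that $g:=(s-N)^2-s^{-1}-M$ satisfies $\cL g\le2$ and
$\Gamma(g)\ge4g$.
\end{lem}

\begin{proof}
Write $g=F(s)$, so that $F'=2(s-N)+s^{-2}$ and $F''=2-2s^{-3}\ge0$. By (\ref{chain}) and (\ref{s}),
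\[
 \cL g\le F'\cL s+2-2s^{-3}.
\]
Since $q=Ee^{2(s-E/D)}$, we can fix $N\ge1$ such that $nE/q\le s^{-4}$ wherever $s\ge N-\frac12$.
At such points $F'\le2s$, and hence $F'\cL s\le2s^{-3}$. At all other points $F'<0<\cL s$.
Thus $\cL g\le2$ everywhere.

Next, $(F')^2\ge4(s-N)^2-4N$, while $(F')^2/q$ is bounded and does not depend on $M$. For large $M$,
(\ref{s}) therefore gives
\[
 \Gamma(g)=(F')^2\,\Gamma(s)\ge(F')^2-\frac{2E(F')^2}{q}\ge4(s-N)^2-4M\ge4g. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma~\ref{lemg} and (\ref{gauss}),
\[
 w(x,t):=(t-1)^{-\frac12}e^{-\frac{g(x)}{4(t-1)}}
\]
satisfies $\cP w\le0$ for $t>1$. Fix $\rho>0$ such that $g\ge1$ for $|x|\ge\rho$. On
$\{|x|\ge\rho\}$ the function $w$ is bounded and extends continuously by zero to $t=1$. It is also
bounded on $\R^n\times[2,\infty)$, since $g$ is bounded below. As $W$ is continuous and positive for
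$t>0$, there is $\varepsilon>0$ such that
\[
 W\ge\varepsilon w\qquad\mbox{on }\{|x|=\rho\}\times[1,2]\ \mbox{ and on }\{|x|\le\rho\}\times\{2\}.
\]
Lemma~\ref{lemmp}, applied to $W-\varepsilon w$ in $\{|x|>\rho\}\times(1,2]$, shows that
$W(\cdot,2)\ge\varepsilon w(\cdot,2)$ in all of $\R^n$. A second application, now with $\Omega=\R^n$
and $t'=2$, gives $W\ge\varepsilon w$ for $t\ge2$. Since $t^{1/2}w(0,t)\to1$ as $t\to\infty$,
(\ref{liminf}) holds with $\alpha=1/2$, and Lemma~\ref{lemW} applies.
\end{proof}

\end{document}
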